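\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\DeclareMathOperator{\CBR}{CBR}
\newcommand{\pf}[2]{\langle #1,#2\rangle}
\newcommand{\Fol}{\mathsf{F}}
\newcommand{\Ter}{\mathsf{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}

\title{Proving Decomposition Safe Using Pure Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Re-solving, i.e., recomputing a strategy inside one subgame, is a basic
tool for playing large imperfect information games. It is justified by
a theorem of Burch, Johanson and Bowling: with $n$ opponent information
sets at the root of the subgame, stored values that are low by at most
$\epsilon_S$, and a re-solving error of $\epsilon_R$, exploitability
grows by at most $(n-1)\epsilon_S+\epsilon_R$. Existing proofs of such
bounds pass through several lemmas. This work derives the theorem by
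adding two inequalities. We cut a pure best response to the new strategy
in two, play its trunk half against the old strategy, and play its
subgame half in the re-solving game. The constant is unchanged, and we
show that it is optimal. In addition, we use pure strategies to give a
short, self-contained proof of the regret bound for CFR-D.
\end{abstract}

\section{Introduction}

A change of strategy in one part of a perfect information game can be
judged by looking at that part alone. With imperfect information this
fails, because the opponent can respond by changing the hidden states
through which they arrive. Burch, Johanson and Bowling~\cite{bjb}
overcame the difficulty with a re-solving game, in which the opponent
may either enter the subgame or accept a stored value. Their main result
is that a good strategy for this small game is safe to use in the whole
game. Its exact form rests on their Theorem~1. Its general form, which
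allows errors in both the stored values and the solution, is their
Theorem~3. Their remaining theorem bounds the regret of the game solving
algorithm CFR-D.

The original proof of the exact form is an induction over the opponent's
information sets, a method also used for later refinements~\cite{bs}.
The general form has a separate proof. One lemma moves a best response
into the re-solving game, where it always enters the subgame and its
reach probabilities are carried along as weights. A second lemma finds
the worst case over all weights and errors.

The most direct earlier treatment that we know is in the supplement to
DeepStack~\cite{deepstack}. It replaces the induction by a splicing
argument, which joins the trunk of one opponent strategy to the subgame
of another. To handle errors, it then expresses the best response value
in the re-solving game as a sum of maxima, bounds overestimation and
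underestimation separately, and recombines them. In the setting above,
its final bound is $n\epsilon_S+\epsilon_R$. \v{S}ustr
\textit{et al.}~\cite{mccr} reuse these lemmas, and recent work builds on
the same split between trunk and subgame~\cite{kls,lh-multi}.

In this paper we keep the splice and replace the rest of the analysis by
one inequality. A \emph{pure} best response either plays towards a given
entrance of the subgame or avoids it. It therefore already describes a
strategy for the re-solving game: enter in the first case, and accept
the stored value in the second. The payoff of this strategy, added to
the payoff of the splice, gives the theorem with its original constant.
There are no weights to optimise, and we never compute a best response
in the re-solving game. That the choice to enter imitates the opponent's
trunk play is a familiar intuition~\cite{deepstack,kls}; our contribution
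is the proof obtained by taking it literally. We also prove the CFR-D
bound, by a known telescoping method, so that all three theorems
of~\cite{bjb} are covered. Finally, we give a game in which both of our
inequalities are equalities.

\section{Notation and Background}

We consider finite two-player zero-sum extensive-form games, mostly in
the notation of~\cite{bjb}. States are histories, $h\sqsubseteq z$ means
that $h$ is a prefix of $z$, and $u_p(z)$ is the payoff of player $p$ at
a leaf $z$. Let $s_p(h)$ list the pairs (information set, action) of
player $p$ on the path strictly before $h$. We assume perfect recall:
$s_p$ is constant on each information set of $p$.

A profile $\sigma$ of behaviour strategies reaches $h$ with probability
$\pi^\sigma_p(h)\pi^\sigma_{-p}(h)$. The first factor collects the action
probabilities of $p$, and the second those of the opponent and chance.
The part of $\pi^\sigma_p(z)$ from $h$ onwards is $\pi^\sigma_p(h,z)$.
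Expected utility is written $u^\sigma_p$, and
\[
B(\sigma_1)=\max_{\rho}u_2^{\pf{\sigma_1}{\rho}}
\]
is the most that $\sigma_1$ concedes. The exploitability of $\sigma_1$ is
$B(\sigma_1)$ minus the game value $\min_{\tau_1}B(\tau_1)$.

Let $I$ be a set of states with the same $s_p$, none a prefix of another.
They share a reach probability $\pi^\sigma_p(I)$, and we say that $p$
\emph{plays to} $I$ if $\pi^\sigma_p(I)=1$. The counterfactual value of
$I$ is
\[
v^\sigma_p(I)=\sum_{h\in I}\ \sum_{\text{leaves }z\sqsupseteq h}
\pi^\sigma_{-p}(z)\,\pi^\sigma_p(h,z)\,u_p(z).
\]
It does not depend on what $p$ does before $I$. Directly from the
definition,
\begin{equation}\label{eq:contrib}
\text{the leaves below $I$ contribute }\ \pi^\sigma_p(I)\,v^\sigma_p(I)\
\text{ to }u^\sigma_p .
\end{equation}
If $p$ uses a pure strategy, this contribution is $v^\sigma_p(I)$ when
$p$ plays to $I$, and zero otherwise. For an information set $I$ of $p$,
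we write $v^\sigma_p(I,a)$ for the counterfactual value when $p$ takes
action $a$ at $I$ and follows $\sigma$ afterwards. A counterfactual best
response $\CBR(\sigma_1)$ is a strategy that, against $\sigma_1$, uses
only actions maximising $v_2(I,a)$ at every player two information set.

\section{Decomposition into Subgames}

\begin{defn}
A subgame is a nonempty set $S$ of states that contains all descendants
of its members and splits no information set. Its root $R$ is its set of
minimal states, and the trunk is the complement of $S$. For each player
$p$, the root is partitioned into a family $\mathcal{I}^R_p$ of root
information sets, to which perfect recall extends: $s_p$ is constant on
each of them, and every information set of $p$ in $S$ lies below just
one of them.
\end{defn}

This includes the subgames of~\cite{bjb}, which are rooted at augmented
information sets. We write $\rho_{[S\gets\beta]}$ for the strategy that
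follows $\rho$ in the trunk and $\beta$ in $S$. Each leaf of $S$ lies
below exactly one member of $\mathcal{I}^R_p$, and the path to any other
leaf stays in the trunk.

We use two standard facts. A best response can be taken to be pure, and
$\CBR(\sigma_1)$ maximises $u_2$ and every root value $v_2(I)$ against
$\sigma_1$. The second is part of the background in~\cite{bjb}. For
completeness, the appendix checks both.

Rock-paper-scissors will serve as an example. Player two secretly
chooses a throw in the trunk, and player one answers in the subgame.
Player two then has three root information sets, one for each throw, and
a pure strategy plays to exactly one of them.

\section{Subgame Strategy Re-Solving}

Fix a subgame $S$, an old strategy $\sigma_1$, and a new strategy
$\sigma'_1$ that agrees with $\sigma_1$ in the trunk. For
$I\in\mathcal{I}^R_2$, let
\[
b(I)=v_2^{\pf{\sigma_1}{\CBR(\sigma_1)}}(I)
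\]
be the most that the old strategy concedes at $I$. For a family $J$ of
root information sets, $b(J)$ means $\sum_{I\in J}b(I)$, and likewise for
other functions. We begin with the exact form of the guarantee, whose
proof supplies the first of our two inequalities.

\begin{theorem}[Theorem 1 of \cite{bjb}]\label{thm:exact}
If $v_2^{\pf{\sigma'_1}{\CBR(\sigma'_1)}}(I)\le b(I)$ for every
$I\in\mathcal{I}^R_2$, then $B(\sigma'_1)\le B(\sigma_1)$.
\end{theorem}

\begin{proof}
Let $\rho$ be a pure best response to $\sigma'_1$, and let $J$ be the
family of root information sets that it plays to. Split its utility as
$B(\sigma'_1)=x+y$, where $x$ comes from leaves in $S$ and $y$ from
leaves in the trunk. By~\eqref{eq:contrib},
$x=\sum_{I\in J}v_2^{\pf{\sigma'_1}{\rho}}(I)$.

Now play $\rho_{[S\gets\CBR(\sigma_1)]}$ against $\sigma_1$. Nothing
changes in the trunk, so player two still collects $y$ there and still
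plays to $J$. Hence
\begin{equation}\label{eq:trunk}
y+b(J)\le B(\sigma_1).
\end{equation}
The hypothesis gives $x\le b(J)$, so $x+y\le B(\sigma_1)$.
\end{proof}

Inequality~\eqref{eq:trunk} is the splice of~\cite{bjb,deepstack},
applied to a pure strategy. It did not use the hypothesis of the theorem,
and so holds for every $\sigma'_1$.

Next we recall the re-solving game of~\cite{bjb}, built from stored
values $w(I)$ for $I\in\mathcal{I}^R_2$. Put
$k_I=\sum_{h\in I}\pi^{\sigma_1}_{-2}(h)$ and $k=\sum_I k_I$. Chance
selects $h\in R$ with probability $\pi^{\sigma_1}_{-2}(h)/k$. Player two
learns the root information set $I$ containing $h$, and picks $\Ter$ or
$\Fol$. Action $\Ter$ ends the game and pays player two $k\,w(I)/k_I$.
Action $\Fol$ continues from $h$ as in $S$, with payoffs multiplied by
$k$.\footnote{If $k_I=0$, all counterfactual values at $I$ vanish. We then
take $w(I)=0$, and the payoff of $\Ter$ is irrelevant. If $k=0$, the
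subgame cannot be reached and $B(\sigma'_1)=B(\sigma_1)$.}
The normalising constants cancel. Thus picking $\Ter$ at $I$ contributes
$w(I)$ to player two's expected utility, while picking $\Fol$ and
following a strategy $\tau$ contributes $v_2^{\pf{\sigma'_1}{\tau}}(I)$
when player one uses the subgame part of $\sigma'_1$. The same holds with
$\sigma_1$ in place of $\sigma'_1$.

We can now state the main theorem.

\begin{theorem}[Theorem 3 of \cite{bjb}]\label{thm:main}
Let $n=|\mathcal{I}^R_2|$, and suppose that $0\le b(I)-w(I)\le\epsilon_S$
for every $I\in\mathcal{I}^R_2$. If the subgame part of $\sigma'_1$ has
exploitability at most $\epsilon_R$ in the re-solving game, then
\[
B(\sigma'_1)\le B(\sigma_1)+(n-1)\epsilon_S+\epsilon_R .
\]
\end{theorem}

\begin{proof}
Take $\rho,J,x,y$ as above, and let $\bar J=\mathcal{I}^R_2\setminus J$.
In the re-solving game, $\sigma_1$ concedes at most $b(I)$ at each $I$,
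so the value of that game is at most $b(J)+b(\bar J)$. Against
$\sigma'_1$, player two can pick $\Fol$ on $J$ and follow $\rho$, and pick
$\Ter$ on $\bar J$. Hence
\begin{equation}\label{eq:sub}
x+w(\bar J)\le b(J)+b(\bar J)+\epsilon_R .
\end{equation}
Adding \eqref{eq:trunk} and \eqref{eq:sub} gives
\[
B(\sigma'_1)=x+y\le B(\sigma_1)+b(\bar J)-w(\bar J)+\epsilon_R
\le B(\sigma_1)+|\bar J|\,\epsilon_S+\epsilon_R .
\]
If $J$ is nonempty, then $|\bar J|\le n-1$. If $J$ is empty, then $x=0$
and \eqref{eq:trunk} already says $B(\sigma'_1)\le B(\sigma_1)$.
\end{proof}

In rock-paper-scissors, let $\sigma_1$ be uniform and $w=b=0$, and let
$\sigma'_1$ always throw rock. Then $\rho$ throws paper, $y=0$ and $x=1$.
The corresponding strategy in the re-solving game enters with paper and
declines with the other two throws. It also wins $1$, so the loss in the
whole game appears in full as re-solving error.

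Theorem~\ref{thm:main} covers both choices of stored values made
in~\cite{bjb}. Their main text uses $w=b$, for which $\epsilon_S=0$.
Their Theorem~3 uses $w(I)=v^\sigma_2(I)$ for a profile
$\sigma=\pf{\sigma_1}{\sigma_2}$. In that case $b(I)-w(I)\ge0$ is player
two's counterfactual regret at $I$, which they assume to be at most
$\epsilon_S$. To re-solve for both players, apply the theorem to each.

The same proof also handles stored values that are too high. For
arbitrary $w$, the old strategy concedes at most $\max\{b(I),w(I)\}$ at
$I$. Using this on the right of~\eqref{eq:sub} and
adding~\eqref{eq:trunk} gives
$B(\sigma'_1)\le B(\sigma_1)+\sum_I|b(I)-w(I)|+\epsilon_R$, which is the
one-step bound of~\cite{deepstack}.

\section{Bounding the Regret of CFR-D}

CFR-D divides the game into a trunk and disjoint subgames. Let $S$ now be
the union of those subgames. At iteration $t$, the algorithm chooses a
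trunk strategy and completes it to a profile $\sigma^t$ by approximately
solving each subgame. For a trunk information set $I$ of player $p$, put
\[
r^t(I,a)=v^{\sigma^t}_p(I,a)-v^{\sigma^t}_p(I),\qquad
Q^t(I,a)=\sum_{i\le t}r^i(I,a).
\]
The trunk strategy comes from regret matching~\cite{hmc,cfr}:
$\sigma^{t+1}(I,\cdot)$ is proportional to the positive part of
$Q^t(I,\cdot)$, and is arbitrary if that part is zero. If there are at
most $A$ actions at each information set and the leaf utilities have
range $\Delta$, this rule ensures
\begin{equation}\label{eq:rm}
Q^T(I,a)\le\Delta\sqrt{AT}.
\end{equation}
The usual proof of~\eqref{eq:rm} is included in the appendix.

The analysis in~\cite{bjb} is an induction built on a lemma of Zinkevich
\textit{et al.}~\cite{cfr}. We instead turn $\sigma^t_p$ into a pure
strategy one decision at a time. Telescoping of this kind is well
known~\cite{kl}, as is the regret decomposition it
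yields~\cite{cfr,laminar}. Bai \textit{et al.}~\cite{bai} carry it out
layer by layer, and Li and Huang~\cite{lh-nash} for pure strategies. We
add only a last step, which crosses all the subgames at once.

\begin{theorem}[Theorem 2 of \cite{bjb}]\label{thm:cfrd}
Let $\mathcal{I}_{TR}$ be the family of trunk information sets, and $N_S$
the total number of root information sets of the subgames. Suppose that
$v_p^{\pf{\sigma^t_{-p}}{\tau}}(I)-v_p^{\sigma^t}(I)\le\epsilon_S$ for
every iteration $t$, every strategy $\tau$ of $p$, and every root
information set $I$ of $p$. Then the regret of $p$ satisfies
\[
R^T_p:=\max_\rho\sum_{t=1}^T
\Bigl(u_p^{\pf{\sigma^t_{-p}}{\rho}}-u_p^{\sigma^t}\Bigr)
\le\Delta|\mathcal{I}_{TR}|\sqrt{AT}+TN_S\epsilon_S .
\]
\end{theorem}

\begin{proof}
Take a pure maximiser $\rho$. List the trunk information sets of $p$ that
it plays to as $I_1,\dots,I_m$, shortest $s_p$ first, and let $a_j$ be
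its action at $I_j$. Let $J$ be the family of root information sets that
it plays to.

Fix $t$, and modify $\sigma^t_p$ by forcing $a_1$ at $I_1$, then $a_2$ at
$I_2$, and so on. At step $j$, all actions of $p$ leading to $I_j$ have
been forced, and nothing below $I_j$ has been changed.
By~\eqref{eq:contrib}, the step changes the utility by exactly
$r^t(I_j,a_j)$. After step $m$, the reach probability of $p$ equals that
of $\rho$ at every trunk state and every root state. Now switch to $\rho$
in $S$. By~\eqref{eq:contrib}, this gains at most $\epsilon_S$ for each
$I\in J$ and nothing elsewhere. The resulting strategy has the same
utility as $\rho$.

Since $I_j$, $a_j$ and $J$ do not depend on $t$, summing over $t$ gives
$R^T_p\le\sum_{j=1}^m Q^T(I_j,a_j)+T|J|\epsilon_S$.
Apply~\eqref{eq:rm}, with $m\le|\mathcal{I}_{TR}|$ and $|J|\le N_S$.
\end{proof}

\section{Tightness of the Re-Solving Bound}

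We have one remaining claim: Theorem~\ref{thm:main} cannot be improved
for any $n\ge1$ and $\epsilon_S,\epsilon_R\ge0$. Put
$D=(n-1)\epsilon_S+\epsilon_R$. In the trunk, player two secretly picks
$i\in\{1,\dots,n\}$, leading to a root information set $I_i$. In the
subgame, player one picks \emph{old} or \emph{new}. After \emph{old}, the
payoff is $0$. After \emph{new}, player two receives $D$ if $i=1$ and
$-\epsilon_S$ otherwise.

Let $\sigma_1$ pick \emph{old}, so that $b=0$. Store $w(I_1)=0$, and
$w(I_i)=-\epsilon_S$ for $i>1$. (To obtain these as the values
$v_2^\sigma(I_i)$ of a profile, give player two a final option of
throwing away $\epsilon_S$, which $\sigma_2$ takes exactly when $i>1$.)
In the re-solving game, picking \emph{new} with probability $q$ concedes
$qD-(n-1)q\epsilon_S=q\epsilon_R$. The strategy $\sigma'_1$ that always
picks \emph{new} therefore has exploitability $\epsilon_R$ there. In the
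whole game, $B(\sigma_1)=0$ and $B(\sigma'_1)=D$. With $J=\{I_1\}$, both
\eqref{eq:trunk} and \eqref{eq:sub} are equalities.

\section{Conclusions}

Against a pure strategy, counterfactual values become ordinary payoffs.
One pure best response to a re-solved strategy then yields two opponent
strategies, one for the original game and one for the re-solving game,
and adding the bounds on their payoffs proves the re-solving theorem with
its optimal constant. For the exact form alone, and for CFR-D, our proofs
streamline known arguments. The main saving is in the general form, where
the whole error analysis reduces to inequality~\eqref{eq:sub}.

\appendix
\section*{Appendix: Proofs of Background Facts}

The facts below are standard, and are proved only to keep the paper
self-contained.

\paragraph{Root information sets.}
The augmented information sets of~\cite{bjb} group states by $s_p$. We
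check that such a grouping of $R$ satisfies our definition. Let $h,h'$
lie in one information set of $p$ in $S$, below root states $r,r'$.
Deleting from $s_p(h)=s_p(h')$ the pairs whose information sets lie in
$S$ leaves $s_p(r)=s_p(r')$, as required. We may also keep each ordinary
information set $K\subseteq R$ of $p$ as a separate group. Indeed, if
$r\in K$, then by perfect recall the path to $h'$ also meets $K$, so
$r'\in K$.

\paragraph{Pure maximisers.}
No path meets an information set twice. The utility of $p$ against one
opponent strategy, or summed over several, is therefore affine in the
action distribution at any one information set of $p$. These
distributions can be made deterministic one at a time without lowering
the utility.

\paragraph{Counterfactual best responses.}
Order the information sets $K$ of player two with the longest $s_2$
first. Choosing maximising actions in this order constructs a
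counterfactual best response to $\sigma_1$. Let $\beta$ be any such
response, and turn an arbitrary strategy into $\beta$ one information set
at a time, in the same order. When $K$ is changed, play below it already
follows $\beta$, so $v_2(K)$ changes by some $\delta\ge0$. Then $u_2$
changes by $\pi_2(K)\delta\ge0$. A root value $v_2(I)$ is unaffected
unless $K$ lies below $I$. In that case it changes by $\delta$ times the
product of player two's action probabilities from $I$ to $K$, a product
that is the same for all states of $K$. None of these quantities ever
decreases, so $\beta$ maximises all of them.

\paragraph{Regret matching.}
This is the argument of~\cite{blackwell,hmc}. Fix $I$, regard $r^t$ and
$Q^t$ as vectors indexed by actions, and let $Q^t_+$ be the positive
part. Each $v^{\sigma^t}_p(I,a)$ is an average of leaf utilities
multiplied by $\sum_{h\in I}\pi^{\sigma^t}_{-p}(h)$. This sum is the
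probability of reaching $I$ when $p$ plays to it, so it is at most $1$
and $|r^t(I,a)|\le\Delta$. Also $\sum_a\sigma^t(I,a)r^t(I,a)=0$, so $r^t$
is orthogonal to $Q^{t-1}_+$. Thus, in the Euclidean norm,
\[
\|Q^t_+\|^2\le\|Q^{t-1}_++r^t\|^2
=\|Q^{t-1}_+\|^2+\|r^t\|^2\le\|Q^{t-1}_+\|^2+A\Delta^2 .
\]
Starting from $Q^0=0$, we get $\|Q^T_+\|^2\le TA\Delta^2$, which
gives~\eqref{eq:rm}.

\end{document}
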